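\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite fillings via quaternions]{A short proof of the finite filling theorem for twist knots via quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use an explicit arc of unit quaternions and the intermediate value theorem to show that every non-trivial Dehn surgery on a hyperbolic twist knot has infinite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

For $t\ge0$, the twist knot $K_t$ is the pretzel knot of type $(1,t+1,1)$. Up to mirror image this list contains every non-trivial twist knot. It begins with the trefoil, the figure eight knot and $5_2$, and its hyperbolic members are those with $t\ge1$.

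Write $\mu$ and $\lambda$ for a meridian and Seifert longitude of a knot $K$. The non-trivial surgeries on $K$ are the manifolds $S^3_{p/q}(K)$ with $p,q$ coprime and $q\ge1$, and
\[\pi_1\big(S^3_{p/q}(K)\big)=\pi_1(S^3\smallsetminus K)\big/\langle\!\langle\mu^p\lambda^q\rangle\!\rangle .\]
Such a surgery is a \emph{finite filling} when this group is finite. We give an elementary proof of the following result.

\begin{theorem}[Delman \cite{Delman}, Tanguay \cite{Tanguay}]\label{thm:twist}
No hyperbolic twist knot has a finite filling.
\end{theorem}

Delman's proof constructs essential laminations, and Tanguay's uses the Culler--Shalen theory of character varieties. The theorem is also contained in Brittenham and Wu's classification of exceptional surgeries on two-bridge knots \cite{BW}. It follows quickly from Ozsv\'ath and Szab\'o's theorem on L-space surgeries of alternating knots \cite{OSz}, but that deduction rests on Heegaard Floer homology and on geometrization. Watson \cite{Watson} gave a combinatorial proof. He writes each surgery as a two-fold branched cover, estimates the Khovanov width of the branch set, and applies a width obstruction from his earlier work.

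The argument here needs none of these theories. Its inputs are the standard presentation of the knot group and two textbook facts about finite groups, and the second fact is used only for the figure eight knot and $5_2$.

The closest earlier work concerns $\SU(2)$-representations, which were described for two-bridge knots by Burde \cite{Burde} and for twist knots by Klassen \cite{Klassen} and by Uygur and Azcan \cite{UA}. To prove Property~P for two-bridge knots, Burde used a path between two dihedral representations along which the longitude winds. Bowden and Howie \cite{BH} deduced from this winding that every non-trivial surgery on a non-torus two-bridge knot has an irreducible $\SU(2)$-representation. Section~\ref{sec:reps} is an explicit, self-contained version of their argument.

An irreducible representation does not rule out a finite filling, as the Poincar\'e sphere shows. The step we add is to choose a particular path, and to write it in coordinates in which finite images are easy to recognize. When the image is finite, each coordinate must be one of four numbers. As a result the interior of the path contains no representation with finite image if $t\ge3$, and at most one if $t=1$ or $2$.

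\subsection{The proof of Theorem \ref{thm:twist}}
The two facts that we quote are these.

\begin{theorem}\label{thm:classical}
\textup{(1)} A finite subgroup of $\SO(3)$ is either cyclic or dihedral, in which case it preserves a line, or isomorphic to $A_4$, $S_4$ or $A_5$.

\textup{(2)} If a closed orientable three-manifold has finite fundamental group, then the Sylow $2$-subgroups of that group are cyclic or generalized quaternion. In particular they can be generated by two elements.
\end{theorem}

Part (1) is the classification of finite rotation groups. Part (2) holds because the group acts freely on a homology three-sphere, namely the universal cover, and so has periodic cohomology \cite[XVI.9 and XII.11]{CE}. We will prove:

\begin{theorem}\label{thm:main}
Let $G=\pi_1(S^3_{p/q}(K_t))$, where $t\ge1$ and $q\ge1$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is a homomorphism $G\to\SO(3)$ with infinite image.
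\item[(b)] $t\le2$, $p$ is even, and $G$ maps onto $A_4\times\bZ/2$ or $A_5\times\bZ/2$.
\end{itemize}
\end{theorem}

This implies Theorem~\ref{thm:twist}. Suppose that $G$ is finite. Then (b) holds, so a Sylow $2$-subgroup of $G$ maps onto a Sylow $2$-subgroup of the quotient. The latter is $(\bZ/2)^3$, which needs three generators, and this contradicts Theorem~\ref{thm:classical}(2).

Section~\ref{sec:reps} constructs representations of $G$. Section~\ref{sec:finite} examines their images and completes the proof of Theorem~\ref{thm:main}.

\section{Representations}\label{sec:reps}

Fix $t\ge1$ and set $d=2t+3\ge5$. Let $n$ be the integer with $|4n-1|=d$. Up to mirror image, $K_t$ is the knot $J(2,2n)$ of Hoste and Shanahan \cite{HS}. Its group, meridian and longitude are
\[\Gamma=\langle\, a,b\mid aw^n=w^nb\,\rangle,\qquad \mu=a,\qquad\lambda=w^nw_*^n,\]
where $w=ab^{-1}a^{-1}b$, and $w_*=ba^{-1}b^{-1}a$ is obtained from $w$ by exchanging $a$ and $b$. (These formulas are from \cite{HS}; see also \cite[Section 2]{Mathews}.) Mirror images and orientations affect only the sign of $p$, so we may ignore them.

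We regard $\SU(2)$ as the group of unit quaternions, and $\SO(3)$ as its quotient by $\pm1$. For an imaginary unit quaternion $u$, conjugation by $e^{\theta u}=\cos\theta+u\sin\theta$ is the rotation through $2\theta$ about $u$.

\subsection{An arc of quaternions}
Let $\phi$ range over the interval
\[I=\Big[\frac{\pi}{2d},\frac{3\pi}{2d}\Big]\subset\Big(0,\frac{\pi}{3}\Big),\]
and put $A=\sin(2n-1)\phi$ and $B=\sin2n\phi$. The angles $|2n-1|\phi$ and $|2n|\phi$ differ by $\phi/2<\pi/4$ from $d\phi/2$, which runs from $\pi/4$ to $3\pi/4$. So both angles lie in $(0,\pi)$, which gives $AB>0$. For the same reason,
\begin{equation}\label{eq:sign}
\cos2n\phi>0\text{ at the left end of }I,\qquad \cos2n\phi<0\text{ at the right end}.
\end{equation}
Since $\cos d\phi\le0$ on $I$, we can define continuous functions $\alpha,\beta,\gamma\ge0$ by
\[\alpha^2=\frac{-\sin^2\phi\,\cos d\phi}{2AB},\qquad
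\beta^2=\frac{A^2\cos\phi}{2AB},\qquad
\gamma^2=\frac{B^2\cos\phi}{2AB}.\]
Here $\beta$ and $\gamma$ are positive, and $\alpha$ vanishes exactly at the two ends of $I$. Using $2AB=\cos\phi-\cos d\phi$ and $A^2+B^2=1-\cos\phi\cos d\phi$, we find
\begin{equation}\label{eq:arc}
\alpha^2+\beta^2+\gamma^2=1,\qquad 2\beta\gamma=\cos\phi,\qquad \beta B=\gamma A .
\end{equation}
Consider the unit quaternions
\[x=\alpha+\beta i+\gamma j,\qquad y=\alpha+\beta i-\gamma j .\]
Conjugation by $i$ exchanges $x$ and $y$, and conjugation by $k$ inverts each of them.

\begin{proposition}\label{prp:arc}
For each $\phi\in I$ there is a homomorphism $\rho_\phi\colon\Gamma\to\SU(2)$ with $a\mapsto x$ and $b\mapsto y$. It sends $\lambda$ to $-g^2$, where $g$ is a unit quaternion that commutes with $x$, depends continuously on $\phi$, and equals $x$ at the left end of $I$ and $-x$ at the right end.
\end{proposition}

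\begin{proof}
Multiplying out gives $xy^{-1}=1-2\gamma^2+2\alpha\gamma j+2\beta\gamma k$. Set
\[v=-xy^{-1}k=\cos\phi-2\alpha\gamma\, i+(2\gamma^2-1)k,\qquad g=v^{2n}i .\]
As $v$ is a unit quaternion with real part $\cos\phi$, we have $v^{2n}=\cos2n\phi+\frac{B}{\sin\phi}(v-\cos\phi)$. By \eqref{eq:arc},
\[\beta(2\gamma^2-1)B=\gamma\,(B\cos\phi-A)=\gamma\sin\phi\cos2n\phi .\]
Therefore
\begin{align*}
g&=\frac{2\alpha\gamma B}{\sin\phi}+(\cos2n\phi)\,i+\frac{(2\gamma^2-1)B}{\sin\phi}\,j\\
&=\frac{2\alpha\gamma B}{\sin\phi}+\frac{\cos2n\phi}{\beta}\,(\beta i+\gamma j),
\end{align*}
so $g$ commutes with $x$. At the ends of $I$ we have $\alpha=0$, so $g$ is a real multiple of $x$. Hence $g=\pm x$ there, with the signs given by \eqref{eq:sign}.

Now let $W=xy^{-1}x^{-1}y$. Since $k$ inverts $x$ and $y$, and $k^2=-1$, we have $v^2=-W$. Thus $W^ni=\pm g$ commutes with $x$, and so
\[xW^n=W^n\,ixi^{-1}=W^ny .\]
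This is the relation of $\Gamma$. Finally, since $i$ exchanges $x$ and $y$,
\[\rho_\phi(\lambda)=W^n\cdot iW^ni^{-1}=-(W^ni)^2=-g^2.\qedhere\]
\end{proof}

\subsection{Surgery}
Let $\bar\rho_\phi\colon\Gamma\to\SO(3)$ be the homomorphism induced by $\rho_\phi$.

\begin{proposition}\label{prp:surgery}
There is a point $\phi$ in the interior of $I$ for which $\bar\rho_\phi$ factors through $G=\Gamma/\langle\!\langle\mu^p\lambda^q\rangle\!\rangle$. If $p$ is odd, there are at least two such points.
\end{proposition}

\begin{proof}
Let $u$ be the unit vector in the direction of $\beta i+\gamma j$. By Proposition~\ref{prp:arc} we can write $x=e^{\theta u}$ and $g=e^{\eta u}$, where $\theta=\arccos\alpha$ and $\eta$ is a continuous real function on $I$ with initial value $\pi/2$. The angle $\theta$ equals $\pi/2$ at both ends of $I$, while $\eta$ ends at $\pi/2+m\pi$ for some odd integer $m$. Now
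\[\rho_\phi(\mu^p\lambda^q)=\pm e^{\pi fu},\qquad\text{where } f=(p\theta+2q\eta)/\pi ,\]
so $\bar\rho_\phi$ factors through $G$ whenever $f(\phi)$ is an integer. The values of $f$ at the ends of $I$ are $p/2+q$ and $p/2+q+2qm$. They differ by at least $2$, so there is an integer strictly between them, and there are at least two if $p$ is odd. Apply the intermediate value theorem.
\end{proof}

\section{Finite images}\label{sec:finite}

\begin{proposition}\label{prp:finite}
Suppose that $\phi$ lies in the interior of $I$ and that $\bar\rho_\phi$ has finite image. Then $(d,\phi)=(5,\frac\pi4)$ or $(7,\frac\pi5)$, and $\bar\rho_\phi(a)$ has order $3$ or $5$ respectively.
\end{proposition}

\begin{proof}
The group $\langle x,y\rangle$ is finite, and it is normalized by the finite group $\langle i,k\rangle$. So $H=\langle x,i,j,k\rangle$ is finite.

We claim that the image of $H$ in $\SO(3)$ preserves no line. The only lines preserved by all of $i,j,k$ are the three coordinate axes. A unit quaternion preserving one of these commutes or anticommutes with $i$, $j$ or $k$, so it has at most two non-zero coordinates. But $x$ has three, which proves the claim.

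By Theorem~\ref{thm:classical}(1), every element of $H$ therefore acts as a rotation of order at most $5$. The numbers $\alpha,\beta,\gamma\in(0,1)$ are the real parts of the elements $x$, $xi^{-1}$, $xj^{-1}$ of $H$. Hence each of them is one of
\[\cos\tfrac\pi3,\quad\cos\tfrac\pi4,\quad\cos\tfrac\pi5,\quad\cos\tfrac{2\pi}5,\]
whose squares are $\frac14$, $\frac12$, $\frac{3+\sqrt5}8$, $\frac{3-\sqrt5}8$. Since $\alpha^2+\beta^2+\gamma^2=1$, the triple $(\alpha,\beta,\gamma)$ is a permutation of
\[\big(\tfrac12,\ \tfrac12,\ \cos\tfrac\pi4\big)\qquad\text{or}\qquad
\big(\cos\tfrac{2\pi}5,\ \tfrac12,\ \cos\tfrac\pi5\big).\]
Also $\beta\gamma=\frac12\cos\phi>\frac14$, because $\phi<\pi/3$. In each triple only the last two entries have product greater than $\frac14$ (note that $\cos\frac\pi5\cos\frac{2\pi}5=\frac14$). It follows that
\[(\alpha,\phi)=\big(\cos\tfrac\pi3,\ \tfrac\pi4\big)\qquad\text{or}\qquad
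(\alpha,\phi)=\big(\cos\tfrac{2\pi}5,\ \tfrac\pi5\big),\]
and $x$ acts with order $3$ or $5$ respectively.

The inequality $\phi<3\pi/2d$ forces $d=5$ in the first case, and $d=5$ or $7$ in the second. Finally, $(d,\phi)=(5,\frac\pi5)$ is impossible: there $n=-1$ and $A=B$, so \eqref{eq:arc} gives $\beta=\gamma$, whereas $\{\beta,\gamma\}=\{\frac12,\cos\frac\pi5\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (a) fails, so that every representation supplied by Proposition~\ref{prp:surgery} has finite image. By Proposition~\ref{prp:finite} we have $d\le7$, that is, $t\le2$. Moreover only one value of $\phi$ can occur, so $p$ is even.

For this value of $\phi$, let $R$ be the image of $\bar\rho_\phi$. It is generated by two rotations of order $3$ or $5$ about different axes. So $R$ is not cyclic and has no subgroup of index two, and by Theorem~\ref{thm:classical}(1) it is $A_4$ or $A_5$.

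Since $p$ is even, there is a homomorphism $\varepsilon\colon G\to\{\pm1\}$ with $\varepsilon(a)=\varepsilon(b)=-1$. The homomorphism $(\bar\rho_\phi,\varepsilon)\colon G\to R\times\{\pm1\}$ is onto the first factor and sends $a^{15}$ to $(1,-1)$. It is therefore surjective, and (b) holds.
\end{proof}

\begin{remark}
The trefoil does have finite fillings, and one can see where the argument excludes it. For $d=3$ the formulas of Section~\ref{sec:reps} give $\beta=\frac12$ and $\gamma=\cos\phi$, and $I$ extends to $\pi/2$. The arc then ends at an abelian representation instead of returning to $\alpha=0$. The total change in $f$ depends on $p$, and the proof of Proposition~\ref{prp:surgery} no longer applies.
\end{remark}

\end{document}
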